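\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{obs}[teo]{Remark}
\newtheorem{ej}[teo]{Example}

\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\fidim}{\phi dim}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
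\newcommand{\VV}{\mathbb{V}}

\begin{document}

\title{On infinite syzygies over algebras whose simple modules have finite syzygy type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M. Barrios and G. Mata proved in \cite{BM} that, over an Artin algebra $A$ of $\Omega^n$-finite representation type, the modules in $\Omega^\infty(\md A)$ are periodic up to projective summands. We obtain this conclusion assuming only that each left module, separately, has finite syzygy type. For a bound quiver algebra we assume this only for the simple left modules. We prove that $\Omega^\infty(\md A)$ then consists exactly of the $d$-th syzygies with bounded Betti numbers, for a fixed $d$, that $\Omega$ permutes these modules up to projective summands, and that the finite orbits have bounded size. All orbits are finite if $A$ is defined over a finite field. We deduce a criterion for such an algebra to be Co-Gorenstein, and we also prove that the left and right $\phi$-dimensions of a syzygy finite algebra agree. Two examples show that the condition on the field cannot be dropped and that left modules cannot be replaced by right modules.
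\end{abstract}

\noindent\textbf{Keywords:} Infinite syzygy, periodic module, Co-Gorenstein algebra, Igusa-Todorov function.

\noindent\textbf{Mathematics Subject Classification:} 16G10, 16E05, 16E30.

\section{Introduction}

The subcategory $\Omega^\infty(\md A)$ of infinite syzygies over an Artin algebra $A$ is closely tied to the homological conjectures. Following Beligiannis \cite{B}, $A$ is called right Co-Gorenstein when all its infinite syzygies are Gorenstein projective. Kvamme and Marczinzik \cite{KM} conjectured that this happens whenever all the categories of $n$-th syzygies are closed under extensions, and they showed that

\begin{itemize}
\item their conjecture follows from the Generalized Nakayama Conjecture,
\item their conjecture implies the Nakayama Conjecture.
\end{itemize}

A counterexample to the Nakayama Conjecture was recently announced in \cite{O}. We make no use of it, but it is one more reason to look for hypotheses under which $\Omega^\infty(\md A)$ can be described.

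The closest earlier result is Theorem 3.9 of Barrios and Mata \cite{BM}. Read up to projective summands, it says that infinite syzygies are $\Omega$-periodic if $A$ is of $\Omega^n$-finite representation type. This hypothesis asks for one finite list that contains the indecomposable summands of the $n$-th syzygies of all modules. Our first result allows the list to depend on the module. Here $\md A$ is the category of right modules.

\medskip
\noindent\underline{\textbf{Theorem \ref{pointwise}}}
Let $A$ be an Artin algebra such that every finitely generated left module has finite syzygy type. A module belongs to $\Omega^\infty(\md A)$ if and only if it is the direct sum of a projective module and an $\Omega$-periodic module.
\medskip

This contains the theorem of \cite{BM}, because $\Omega^n$-finite representation type is left-right symmetric (Proposition \ref{symmetry}). For bound quiver algebras we go much further, with a hypothesis on finitely many modules only. The following is our main result.

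\medskip
\noindent\underline{\textbf{Theorem \ref{main}}}
Let $A=\Bbbk Q/I$ be a bound quiver algebra over any field, whose simple left modules have finite syzygy type. There are integers $d,N\geq 1$, depending only on $A$, with the following properties.
\begin{enumerate}
\item A module is in $\Omega^\infty(\md A)$ if and only if it is a $d$-th syzygy with bounded Betti numbers.
\item Up to projective summands, $\Omega$ permutes the isomorphism classes in $\Omega^\infty(\md A)$.
\item A module in $\Omega^\infty(\md A)$ is the direct sum of a projective and an $\Omega$-periodic module if and only if it has finite syzygy type. Every $\Omega$-periodic module $M$ satisfies $\Omega^N(M)\cong M$.
\item If $I$ has generators with coefficients in a finite subfield of $\Bbbk$, then every module in $\Omega^\infty(\md A)$ is the direct sum of a projective and an $\Omega$-periodic module.
\end{enumerate}

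The proof shows that a power of $\Omega$ acts on infinite syzygies as the twist by an automorphism of an auxiliary finite dimensional algebra (Proposition \ref{twist}). The model for this is a theorem of Green, Snashall and Solberg \cite[Theorem 1.4]{GSS}: if $A$ is connected, $\Bbbk$ is algebraically closed and all simple modules are periodic, then a power of $\Omega$ is the twist by an automorphism of $A$ itself. Their hypothesis forces $A$ to be self-injective. Ours also allows simple modules whose Betti numbers grow exponentially. We do not know whether parts 1--3 hold for Artin algebras in general.

Two of our tools come from earlier work. The matrix recursion for the lengths of $\Tor$ groups was used by Goodearl and Huisgen-Zimmermann \cite[Proposition 3.1]{GH} to compute projective dimensions. The auxiliary algebra is built from a truncated form of Laudal's noncommutative deformations \cite{L}.

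In Section 5 we characterize the Co-Gorenstein algebras among those of Theorem \ref{main}. We also prove that $\fidim(A)=\fidim(A^{\op})$ for every syzygy finite algebra, which was known for radical square zero algebras \cite{LMM} and for truncated path algebras \cite{BMR}. We end with two examples. Example \ref{field} shows that the hypothesis of Theorem \ref{main} allows non periodic infinite syzygies over every field that is not algebraic over a finite field. Example \ref{side} shows that both theorems are false if ``left'' is replaced by ``right''. Its opposite is a non Gorenstein algebra to which both theorems apply and that of \cite{BM} does not.

\section{Preliminaries}

\subsection{Notation and terminology}

Throughout, $A$ is an Artin algebra with radical $J$, $D$ is the usual duality and $\ell$ is the length over the base ring. Modules are finitely generated, and they are right modules unless we say otherwise. We write $\Omega(M)$ for the kernel of a projective cover $P(M)\to M$, and $\mu_U(M)$ for the multiplicity of an indecomposable module $U$ as a summand of $M$. The \textbf{Betti numbers} of $M$ are the numbers of indecomposable summands of the modules $P(\Omega^n(M))$, $n\geq0$.

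Over any Artin algebra, we write $M\simeq M'$ if $M\oplus P\cong M'\oplus P'$ for some projective modules $P,P'$. Note that $M\simeq M'$ implies $\Omega(M)\cong\Omega(M')$. Tensoring with a bimodule that is projective as a right module preserves the relation $\simeq$.

A module $M$, possibly zero, is \textbf{$\Omega$-periodic} if $\Omega^m(M)\cong M$ for some $m\geq1$. It is a \textbf{$d$-th syzygy} if there is an exact sequence $0\to M\to P_1\to\cdots\to P_d$ with all $P_i$ projective. Equivalently, $M\cong\Omega^d(M')\oplus P$ for some $M'$ and some projective $P$. The category $\Omega^\infty(\md A)$ consists of the modules for which there is an infinite exact sequence $0\to M\to P_1\to P_2\to\cdots$ of this kind.

A module $M$ has \textbf{finite syzygy type} \cite{GH} if the modules $\Omega^n(M)$, $n\geq0$, have altogether finitely many indecomposable summands up to isomorphism. These are the modules with an ultimately closed resolution in the sense of Jans \cite{J}. The algebra $A$ is of \textbf{$\Omega^n$-finite representation type} if the modules $\Omega^n(M)$, $M\in\md A$, have altogether finitely many indecomposable summands up to isomorphism. It is \textbf{syzygy finite} if this holds for some $n$. In that case every right module has finite syzygy type.

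A \textbf{bound quiver algebra} is an algebra $\Bbbk Q/I$ with $Q$ finite and $I$ admissible. Paths are composed from left to right. A finite dimensional $\Bbbk$-algebra $R$ is \textbf{elementary} if $R/\rad R$ is a product of copies of $\Bbbk$.

\subsection{Syzygy chains}

A complex of projective modules is \textbf{minimal} if each differential has image in the radical. Over an Artin algebra, every complex of projective modules is the direct sum of a minimal complex and a contractible one (apply $D$ to \cite[Appendix B]{K}). The kernels and cokernels of the differentials of the contractible summand are projective.

\begin{defi}
A \textbf{chain} is a family of modules $(M_n)_{n\in\mathbb Z}$ with $\Omega(M_n)\cong M_{n+1}$ for all $n$.
\end{defi}

\begin{obs}\label{chains}
A module $M$ is in $\Omega^\infty(\md A)$ if and only if $M\cong M_0\oplus P$ for a chain $(M_n)$ and a projective module $P$. Indeed, the modules in $\Omega^\infty(\md A)$ are the kernels of the differentials of acyclic complexes of projective modules, and chains are the families of kernels of the minimal ones. In particular, the direct sum of a projective and an $\Omega$-periodic module is in $\Omega^\infty(\md A)$.
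\end{obs}

\subsection{The $\Tor$ pairing and the Igusa-Todorov function}

Let $K(A)$ be the $\mathbb Q$-vector space whose basis is the set of isomorphism classes of indecomposable non projective modules. Each module $M$ has a class $[M]=\sum_U\mu_U(M)[U]$ in $K(A)$, and $\Omega$ induces an endomorphism $\bar\Omega$ of $K(A)$. For a right module $M$ and a left module $Y$ put
$$\langle M,Y\rangle=\ell(\Tor_1^A(M,Y)).$$
This defines a bilinear pairing on $K(A)\times K(A^{\op})$, and dimension shifting gives
\begin{equation}\label{adjoint}
\langle\Omega(M),Y\rangle=\langle M,\Omega(Y)\rangle .
\end{equation}

The next lemma adapts Auslander's method of counting summands with almost split maps (see \cite[Chapter VI]{ARS}).

\begin{lema}\label{test}
For each indecomposable non projective module $U$ there are left modules $Y_U^+$, $Y_U^-$ and an integer $c_U\geq1$ such that
$$\langle M,Y_U^+\rangle-\langle M,Y_U^-\rangle=c_U\,\mu_U(M\oplus\Omega(M))\quad\text{for all }M\in\md A.$$
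In particular, if $x\in K(A)$ and $\langle x,Y\rangle=0$ for all $Y$, then $(1+\bar\Omega)x=0$.
\end{lema}

\begin{proof}
Let $0\to U'\to E\to U\to0$ be the almost split sequence and let $c_U=\ell(\End U/\rad\End U)$. For any module $X$, the cokernel of $\Hom_A(X,E)\to\Hom_A(X,U)$ has length $c_U\mu_U(X)$, and the kernel is $\Hom_A(X,U')$. Put $Y_U^+=D(U\oplus U')$ and $Y_U^-=D(E)$. Since $D(X\otimes_AD(-))\cong\Hom_A(X,-)$, we get
$$\ell(X\otimes_AY_U^+)-\ell(X\otimes_AY_U^-)=c_U\mu_U(X).$$
The long exact sequence of $\Tor$ gives $\langle M,Y\rangle=\ell((M\oplus\Omega(M))\otimes_AY)-\ell(P(M)\otimes_AY)$. The formula follows because $\mu_U(P(M))=0$.
\end{proof}

The Igusa-Todorov function \cite{IT} is defined as follows. If $K_M\subseteq K(A)$ is spanned by the summands of $M$, then $\phi(M)$ is the least $l$ such that $\bar\Omega$ is injective on $\bar\Omega^{i}(K_M)$ for all $i\geq l$. The supremum of these numbers is $\fidim(A)$. Every element of $K(A)$ lies in some $K_M$, so
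\begin{equation}\label{phi}
\fidim(A)=\inf\{l\geq 0:\Ker\bar\Omega^l=\Ker\bar\Omega^{l+1}\}.
\end{equation}

\section{Periodic modules over Artin algebras}

In this section we study a chain through its pairing with left modules of finite syzygy type.

\begin{defi}
A \textbf{closed family} consists of nonzero left modules $V_1,\dots,V_s$, not necessarily indecomposable, and a matrix $T=(t_{ij})$ of nonnegative integers such that $\Omega(V_i)\cong\bigoplus_jV_j^{t_{ij}}$. Its quiver has vertices $1,\dots,s$ and $t_{ij}$ arrows from $i$ to $j$.

By a \textbf{cycle} we mean an oriented cycle without repeated vertices. An \textbf{exit} of a cycle is an arrow that starts on the cycle and does not belong to it. We denote by
\begin{itemize}
\item $\cZ$ the smallest set of vertices that is closed under successors and contains the sinks and the targets of all exits,
\item $\cW$ the set of vertices outside $\cZ$ that lie on a cycle.
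\end{itemize}
We put $\cV=\cW\cup\cZ$ and $p=s!$.
\end{defi}

If $Y$ has finite syzygy type, the indecomposable summands of the modules $\Omega^n(Y)$, $n\geq 0$, form a closed family.

\begin{lema}\label{matrix}
For a closed family the following statements hold.
\begin{enumerate}
\item $(T^p)_{ij}=0$ if $j\notin\cV$.
\item $(T^p)_{iw}=\delta_{iw}$ if $i\in\cV$ and $w\in\cW$.
\end{enumerate}
\end{lema}

\begin{proof}
Let $w\in\cW$ lie on the cycle $\gamma$. All vertices of $\gamma$ are in $\cW$, because $\cZ$ is closed under successors. A path starting at $w$ either runs along $\gamma$, or uses an exit and ends in $\cZ$. The length of $\gamma$ divides $p$, so 2 follows. We also see that $\cV$ is closed under successors. It contains every cycle, and a path of length $p\geq s$ meets a cycle. This gives 1.
\end{proof}

The monotone sums in the next proof play the role of the function $\Vert\cdot\Vert$ of \cite{BM}.

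\begin{lema}\label{recursion}
Let $(x_n)$ be a sequence of column vectors of nonnegative integers with $x_{n+1}=Tx_n$.
\begin{enumerate}
\item If $n$ runs over $\mathbb Z$, then every $x_n$ vanishes on $\cZ$, and $x_{n+p}=x_n$ for all $n$.
\item If $n$ runs over the integers $n\geq0$ and the sequence is bounded, then $x_s$ vanishes on $\cZ$.
\end{enumerate}
\end{lema}

\begin{proof}
For a cycle $\gamma$, let $f_\gamma(n)$ be the sum of the coordinates of $x_n$ at the vertices of $\gamma$. If $\mathrm t(\alpha)$ denotes the target of $\alpha$, then
$$f_\gamma(n+1)-f_\gamma(n)=\sum_{\alpha\text{ exit of }\gamma}x_n(\mathrm t(\alpha))\geq0 .$$
Hence $f_\gamma$ is constant for $n\ll0$ in case 1, and for $n\gg0$ in case 2. In that range $x_n$ vanishes at the targets of all exits, and also at the sinks. If there is a path of length $l$ from $i$ to $j$, then $x_n(j)\leq x_{n+l}(i)$. So the restriction $y_n$ of $x_n$ to $\cZ$ is zero for $n\ll0$ in case 1, and for $n\gg0$ in case 2.

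Since $\cZ$ is closed under successors, $y_{n+1}=T'y_n$ for a square matrix $T'$ of size at most $s$. In case 2, a power of $T'$ kills $y_0$, and therefore $y_s=0$. In case 1 we get $y_n=0$ for all $n$. By Lemma \ref{matrix}, $x_{n+p}$ and $x_n$ then agree on $\cV$. Applying $T^p$ and using part 1 of that lemma, we obtain $x_{n+2p}=x_{n+p}$ for all $n\in\mathbb Z$.
\end{proof}

\begin{prop}\label{betti}
Let $(M_n)$ be a chain.
\begin{enumerate}
\item For a closed family, each sequence $n\mapsto\langle M_n,V_i\rangle$ is $p$-periodic, and it is zero if $i\in\cZ$. In particular, $n\mapsto\langle M_n,Y\rangle$ is periodic for every $Y$ of finite syzygy type.
\item If the simple left modules have finite syzygy type, then the sequence of projective covers $P(M_n)$ is periodic. In particular, the lengths $\ell(M_n)$ are bounded.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{adjoint}, the vectors $x_n=(\langle M_n,V_i\rangle)_i$ satisfy $x_{n+1}=Tx_n$. So 1 follows from Lemma \ref{recursion}. For $S$ simple we have $\Tor_1^A(M_n,S)\cong P(M_{n+1})\otimes_AS$. Thus the numbers $\langle M_n,S\rangle$ determine $P(M_{n+1})$, and 2 follows from 1.
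\end{proof}

\begin{teo}\label{pointwise}
Let $A$ be an Artin algebra such that every finitely generated left module has finite syzygy type. A module belongs to $\Omega^\infty(\md A)$ if and only if it is the direct sum of a projective module and an $\Omega$-periodic module.
\end{teo}

\begin{proof}
By Remark \ref{chains} it suffices to show that $M_0$ is $\Omega$-periodic for every chain $(M_n)$.

\smallskip
\noindent\underline{Claim:} for $U$ indecomposable and non projective, the sequence $u_n=\mu_U(M_n)$ is periodic.

By Lemma \ref{test} and Proposition \ref{betti}, the sequence $u_n+u_{n+1}$ is $q$-periodic for some even $q$. Then $v_n=u_{n+q}-u_n$ satisfies $v_{n+1}=-v_n$. Hence $v_{n+q}=v_n$, and $u_{n+jq}=u_n+jv_n$ for all $j\in\mathbb Z$. These numbers are nonnegative, so $v_n=0$ and the claim follows.

\smallskip
Let $\bar M_n$ be the module obtained from $M_n$ by removing its projective summands. By Proposition \ref{betti} we can choose $n$ with $\ell(\bar M_n)$ maximal. Let $q$ be a common period of the sequences attached to the indecomposable summands of $\bar M_n$. For every $j\in\mathbb Z$, the module $\bar M_n$ is a summand of $\bar M_{n+jq}$, so $M_{n+jq}\simeq M_n$ by maximality. Choose $j$ with $n+jq<0$ and apply $\Omega^{-n-jq}$ to $M_{n+jq}\simeq M_{n+(j+1)q}$. This gives $M_0\cong M_q$.
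\end{proof}

To compare this with \cite{BM} we have to change sides. The next statement is classical for $n\leq1$. It can also be deduced from the adjunction between $\operatorname{Tr}\Omega\operatorname{Tr}$ and $\Omega$ of \cite{AR}, so it may be known to specialists.

\begin{prop}\label{symmetry}
An Artin algebra $A$ is of $\Omega^n$-finite representation type if and only if $A^{\op}$ is.
\end{prop}

\begin{proof}
By symmetry one implication suffices. Suppose that $Y_1,\dots,Y_t$ are all the indecomposable summands of the left modules $\Omega^n(Y)$. If $x\in K(A)$ satisfies $\langle x,Y_i\rangle=0$ for all $i$, then $\langle\bar\Omega^nx,Y\rangle=\langle x,\Omega^n(Y)\rangle=0$ for all $Y$. By Lemma \ref{test}, $(1+\bar\Omega)\bar\Omega^nx=0$. So $(1+\bar\Omega)\bar\Omega^n$ has rank at most $t$, and its image involves finitely many basis vectors of $K(A)$. This image contains $[\Omega^n(M)\oplus\Omega^{n+1}(M)]$ for every $M$. Hence the modules $\Omega^n(M)$ have altogether finitely many indecomposable summands.
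\end{proof}

\begin{obs}
If $A$ is syzygy finite, then every left module has finite syzygy type by Proposition \ref{symmetry}. Thus Theorem \ref{pointwise} implies \cite[Theorem 3.9]{BM}.

For a Gorenstein algebra the hypothesis of Theorem \ref{pointwise} is also necessary. Indeed, every left module then has a Gorenstein projective syzygy $Y$, and $\Hom_A(Y,A)\in\Omega^\infty(\md A)$. If this dual is periodic up to projective summands, then so is $Y$.
\end{obs}

\section{Infinite syzygies over bound quiver algebras}

In this section $A=\Bbbk Q/I$ is a bound quiver algebra whose simple left modules have finite syzygy type. We fix $r\geq2$ with $J^r=0$, and a closed family $V_1,\dots,V_s$ that contains the simple and the indecomposable projective left modules. The projective members are sinks, so their indices are in $\cZ$. Put
$$Z=\bigoplus_{z\in\cZ}V_z,\qquad \cM=\{M\in\md A:\Tor_1^A(M,Z)=0\}.$$
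Since $\Omega(Z)\in\add Z$, the class $\cM$ is closed under $\Omega$, and $\Tor^A_n(M,Z)=0$ for $M\in\cM$ and $n\geq1$. By Proposition \ref{betti}, $\cM$ contains all terms of all chains.

Let $B_1$ be the kernel of the multiplication $A\otimes_\Bbbk A\to A$, and let $B$ be the $p$-th tensor power of $B_1$ over $A$. The multiplication splits on each side. Hence the bimodule $B$ is projective on each side, and $M\otimes_AB$ is the direct sum of $\Omega^p(M)$ and a projective module. The same holds for left modules. By Lemma \ref{matrix} we can therefore write, for $1\leq i\leq s$,
\begin{equation}\label{BV}
B\otimes_AV_i\cong\bigoplus_{j\in\cV}V_j^{m_{ij}},\qquad\text{with } m_{iw}=\delta_{iw}\text{ if }i\in\cV\text{ and }w\in\cW .
\end{equation}

\subsection{Twisted periodicity}

We first construct a noncommutative deformation of the modules $V_j$, in the spirit of \cite{L}.

\begin{lema}\label{deformation}
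There are an elementary algebra $\Gamma$ with $\rad^r\Gamma=0$, a complete set of primitive orthogonal idempotents $(e_j)_{j\in\cV}$ of $\Gamma$, and an $A$-$\Gamma$-bimodule $\VV$, projective over $\Gamma$, with the following properties.
\begin{enumerate}
\item $\VV\otimes_\Gamma S_j\cong V_j$, where $S_j$ is the top of $\Gamma e_j$.
\item Let $R$ be an elementary algebra with $\rad^rR=0$, let $(f_u)$ be a complete set of primitive orthogonal idempotents of $R$, and let $S'_u$ be the top of $Rf_u$. Let $Y$ be an $A$-$R$-bimodule, projective over $R$, with $Y\otimes_RS'_u\cong\bigoplus_{j\in\cV}V_j^{n_{uj}}$ for all $u$. Then $Y\cong\VV\otimes_\Gamma C$ as bimodules, where $C$ is a $\Gamma$-$R$-bimodule with $e_jC\cong\bigoplus_u(f_uR)^{n_{uj}}$ as right modules.
\end{enumerate}
\end{lema}

\begin{proof}
Choose a basis $\mathcal A$ of $A$ and bases $\mathcal B_j$ of $V_j$, and let $\mathcal B$ be the disjoint union of the $\mathcal B_j$, $j\in\cV$. Consider the quiver with vertex set $\cV$ and one arrow $x^a_{vv'}$ from $j$ to $j'$ for each $a\in\mathcal A$, $v\in\mathcal B_j$ and $v'\in\mathcal B_{j'}$. Let $\Gamma'$ be its path algebra modulo the paths of length $r$, and put $\VV'=\bigoplus_jV_j\otimes_\Bbbk e_j\Gamma'$. Define a linear map $\rho:A\to\End_{\Gamma'}(\VV')$ by
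$$\rho(a)(v'\otimes\gamma)=av'\otimes\gamma+\sum_{v\in\mathcal B}v\otimes x^a_{vv'}\gamma\qquad(a\in\mathcal A,\ v'\in\mathcal B).$$
We view endomorphisms of $\VV'$ as $\mathcal B\times\mathcal B$ matrices over $\Gamma'$. Let $\mathfrak a$ be the ideal generated by the entries of $\rho(1)-\mathrm{id}$ and of all $\rho(ab)-\rho(a)\rho(b)$. Modulo the arrows, $\rho$ is the action of $A$ on $\bigoplus_jV_j$. Hence $\mathfrak a\subseteq\rad\Gamma'$. The algebra $\Gamma=\Gamma'/\mathfrak a$ and the bimodule $\VV=\VV'\otimes_{\Gamma'}\Gamma$ satisfy 1.

To prove 2, put $\mathfrak n=\rad R$, $C_j=\bigoplus_u(f_uR)^{n_{uj}}$ and $C=\bigoplus_jC_j$. Since $R$ is elementary, the hypothesis gives an isomorphism of $A$-$R$-bimodules $Y/Y\mathfrak n\cong\bigoplus_jV_j\otimes_\Bbbk(C_j/C_j\mathfrak n)$. It lifts to an isomorphism of projective right $R$-modules, by which we identify $Y$ with $\bigoplus_jV_j\otimes_\Bbbk C_j$. The action of $a\in\mathcal A$ then has the form
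$$a\cdot(v'\otimes y)=av'\otimes y+\sum_{v\in\mathcal B}v\otimes\xi^a_{vv'}(y),$$
where, for $v\in\mathcal B_j$ and $v'\in\mathcal B_{j'}$, the map $\xi^a_{vv'}:C_{j'}\to C_j$ is $R$-linear with image in $C_j\mathfrak n$.

Any composite of $r$ such maps is zero. So $C$ becomes a $\Gamma'$-$R$-bimodule in which $e_j$ acts as the projection onto $C_j$ and $x^a_{vv'}$ acts as $\xi^a_{vv'}$. Now $Y=\VV'\otimes_{\Gamma'}C$, and $a$ acts as $\rho(a)\otimes 1$. Since $Y$ is an $A$-module, the generators of $\mathfrak a$ act as zero on $C$. Thus $C$ is a $\Gamma$-$R$-bimodule and $Y\cong\VV\otimes_\Gamma C$.
\end{proof}

For an algebra homomorphism $\varphi$ and a bimodule $X$, we write ${}_\varphi X$ for $X$ with the left action restricted along $\varphi$. For an automorphism $\sigma$ of an algebra $\Delta$ and $L\in\md\Delta$, we put $\sigma_*L=L\otimes_\Delta{}_\sigma\Delta$. This is the space $L$ with the action twisted by $\sigma^{-1}$.

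\begin{prop}\label{twist}
There are a finite dimensional algebra $\Delta$ (possibly zero), an automorphism $\sigma$ of $\Delta$, an integer $c\geq1$, and maps
$$\Psi:\cM\to\md\Delta,\qquad\Theta:\md\Delta\to\md A,$$
well defined on $\simeq$-classes, such that for all $M\in\cM$
$$\Psi(\Omega^p(M))\simeq\sigma_*\Psi(M)\qquad\text{and}\qquad\Theta\Psi(M)\simeq\Omega^{pc}(M).$$
\end{prop}

\begin{proof}
By \eqref{BV}, part 2 of Lemma \ref{deformation} applies to $R=\Gamma$, $Y=B\otimes_A\VV$. It also applies to $R=A$, $Y=B$, because the simple left modules are among the $V_i$. We obtain a $\Gamma$-$\Gamma$-bimodule $E$ and a $\Gamma$-$A$-bimodule $C$, both projective as right modules, with
\begin{equation}\label{EC}
B\otimes_A\VV\cong\VV\otimes_\Gamma E,\qquad B\cong\VV\otimes_\Gamma C .
\end{equation}
Put $e=\sum_{w\in\cW}e_w$ and $\Lambda=e\Gamma e$. The equalities $m_{iw}=\delta_{iw}$ in \eqref{BV} give $eE\cong e\Gamma$ as right $\Gamma$-modules. The left action of $\Lambda$ on $eE$ therefore defines an algebra homomorphism $\varphi:\Lambda\to\End_\Gamma(e\Gamma)=\Lambda$ with
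\begin{equation}\label{eE}
e\Gamma\otimes_\Gamma E\cong{}_\varphi(e\Gamma)\quad\text{as $\Lambda$-$\Gamma$-bimodules.}
\end{equation}

Choose $m\geq1$ with $\varphi^m(\Lambda)=\varphi^{m+1}(\Lambda)$, and let $\Delta$ be this subalgebra. Then $\varphi$ restricts to an automorphism $\sigma$ of $\Delta$. Put
$$c=m+2,\qquad\Theta=-\otimes_\Delta eC,\qquad F=B^{\otimes(m+1)}\otimes_A\VV .$$
Both $eC$ and $F$ are projective as right modules.

\smallskip
\noindent\underline{Claim:} for $M\in\cM$ there is a $\Delta$-module $\Psi(M)$, unique up to $\simeq$, such that
\begin{equation}\label{Psi}
\Psi(M)\otimes_\Delta e\Gamma\simeq M\otimes_AF .
\end{equation}

Let $X$ be the minimal projective resolution of $M$. Write the complex of projective $\Gamma$-modules $X\otimes_A\VV$ as the direct sum of a minimal complex $X'$ and a contractible one. For $z\in\cZ$ and $n\geq1$,
$$X'_n\otimes_\Gamma S_z=H_n(X'\otimes_\Gamma S_z)\cong H_n(X\otimes_AV_z)=\Tor_n^A(M,V_z)=0 .$$
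So $X'_n\in\add(e\Gamma)$ for $n\geq1$. Hence the cokernel of $X'_{p+1}\to X'_p$ has the form $L_0\otimes_\Lambda e\Gamma$ with $L_0\in\md\Lambda$. Up to a projective summand, this cokernel is $\Omega^p(M)\otimes_A\VV$. By \eqref{EC} and \eqref{eE},
$$M\otimes_AF\cong(M\otimes_AB\otimes_A\VV)\otimes_\Gamma E^{\otimes m}\simeq L_0\otimes_\Lambda{}_{\varphi^m}(e\Gamma)\cong(L_0\otimes_\Lambda{}_{\varphi^m}\Delta)\otimes_\Delta e\Gamma .$$
This proves existence.

For uniqueness, suppose that $L\otimes_\Delta e\Gamma\simeq L'\otimes_\Delta e\Gamma$. The functor $-\otimes_\Lambda e\Gamma:\md\Lambda\to\md\Gamma$ is fully faithful, and it preserves and reflects projectivity. By the Krull-Schmidt theorem, $L\otimes_\Delta\Lambda\simeq L'\otimes_\Delta\Lambda$. The algebra homomorphism $\sigma^{-m}\varphi^m:\Lambda\to\Delta$ is the identity on $\Delta$. Extending scalars along it gives $L\simeq L'$, and the claim is proved.

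\smallskip
By \eqref{Psi}, the class of $\Psi(M)$ depends only on the class of $M$. Moreover,
$$\Omega^p(M)\otimes_AF\simeq M\otimes_AF\otimes_\Gamma E\simeq\Psi(M)\otimes_\Delta{}_\sigma(e\Gamma)\cong\sigma_*\Psi(M)\otimes_\Delta e\Gamma ,$$
so the first formula follows by uniqueness. For the second one,
$$\Theta\Psi(M)\cong\Psi(M)\otimes_\Delta e\Gamma\otimes_\Gamma C\simeq M\otimes_AF\otimes_\Gamma C\cong M\otimes_AB^{\otimes c}\simeq\Omega^{pc}(M).$$
\end{proof}

\begin{obs}\label{scalars}
Let $\Bbbk'$ be a field extension of $\Bbbk$. Extension of scalars commutes with $\Omega$, and it preserves simple modules and indecomposable projective modules, because $A$ is elementary. So the modules $\Bbbk'\otimes V_i$ form a closed family of the required kind for $\Bbbk'\otimes A$, with the same matrix. We never assumed that the $V_i$ are indecomposable. Hence the scalar extensions of $\Gamma,\VV,E,C,\varphi,\Delta,\sigma$ and $F$ are a valid choice of these data for $\Bbbk'\otimes A$.

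By the Noether-Deuring theorem, extension of scalars reflects isomorphism of modules. Over an elementary algebra it also reflects $\simeq$, since all projective modules over the extended algebra are defined over $\Bbbk$.
\end{obs}

\subsection{Going backwards along $\Omega$}

We now show that the image of $\Psi$ is stable under a negative power of $\sigma_*$. The tool is a standard fact, which we prove for completeness.

\begin{lema}\label{constructible}
Let $h$ be a homeomorphism of a noetherian topological space and let $U$ be a constructible subset with $h(U)\subseteq U$. Then $h(U)=U$.
\end{lema}

\begin{proof}
We use noetherian induction on $\overline U$, for all homeomorphisms at once. We may assume $U\neq\emptyset$. The descending sequence of closed sets $h^i(\overline U)$ stabilizes, so $h(\overline U)=\overline U$. The constructible set $U'=\overline U\setminus U$ then satisfies $h^{-1}(U')\subseteq U'$. Its closure is smaller than $\overline U$, because $U$ contains a dense open subset of $\overline U$. By induction $h^{-1}(U')=U'$, and so $h(U)=U$.
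\end{proof}

\begin{prop}\label{backwards}
For every $M\in\cM$ there is $M'\in\cM$ with $\Omega^{pc}(M)\simeq\Omega^{2pc}(M')$.
\end{prop}

\begin{proof}
Let $\cU$ be the class of $\Delta$-modules $L$ with $\Theta(L)\in\cM$ and $\Psi\Theta(L)\simeq\sigma_*^cL$. Let $\Psi(\cM)$ denote the class of all $L$ such that $L\simeq\Psi(X)$ for some $X\in\cM$. The definition of $\cU$ and Proposition \ref{twist} give, respectively, the two inclusions
\begin{equation}\label{sandwich}
\sigma_*^c\,\cU\subseteq\Psi(\cM)\subseteq\cU .
\end{equation}

\noindent\underline{Claim:} if $L\in\cU$, then $\sigma_*^{-c}L\in\cU$.

By \eqref{Psi}, a module $L$ is in $\cU$ if and only if
\begin{equation}\label{conditions}
\Tor_1^A(L\otimes_\Delta eC,Z)=0\qquad\text{and}\qquad L\otimes_\Delta(eC\otimes_AF)\simeq L\otimes_\Delta{}_{\sigma^c}(e\Gamma).
\end{equation}
By Remark \ref{scalars}, these conditions are preserved and reflected by extension of scalars, and \eqref{sandwich} holds over the larger field as well. So we may assume that $\Bbbk$ is algebraically closed.

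Let $\mathcal R_n$ be the affine variety of $\Delta$-module structures on $\Bbbk^n$. For a fixed bimodule $Y$ and $L\in\mathcal R_n$, the module $L\otimes_\Delta Y$ is the cokernel of a map $\Bbbk^n\otimes_\Bbbk\Delta\otimes_\Bbbk Y\to\Bbbk^n\otimes_\Bbbk Y$ whose matrix depends polynomially on $L$. In particular its dimension is bounded in terms of $n$. Hence the projective modules implicit in the relation $\simeq$ of \eqref{conditions} can be taken from a finite list.

Thus \eqref{conditions} asserts the exactness of a sequence of linear maps and the existence of a module isomorphism, all of bounded size. Such assertions are expressed by polynomial equations, Boolean operations and quantifiers over finitely many scalars. By Chevalley's theorem, $\cU\cap\mathcal R_n$ is constructible. Now $\sigma_*^c$ acts on $\mathcal R_n$ as an automorphism, and it maps $\cU\cap\mathcal R_n$ into itself by \eqref{sandwich}. The claim follows from Lemma \ref{constructible}.

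\smallskip
Let $M\in\cM$. By the claim, $\sigma_*^{-2c}\Psi(M)\in\cU$. By \eqref{sandwich}, $\sigma_*^{-c}\Psi(M)\simeq\Psi(M')$ for some $M'\in\cM$. So $\Psi(M)\simeq\Psi(\Omega^{pc}(M'))$, and we finish by applying $\Theta$.
\end{proof}

The last lemma provides the uniform period.

\begin{lema}\label{period}
There is $g\geq1$ with the following property: if $L\in\md\Delta$ and $\sigma_*^iL\simeq L$ for some $i\geq1$, then $\sigma_*^gL\simeq L$.
\end{lema}

\begin{proof}
After removing the projective summands of $L$, we may replace $\simeq$ by $\cong$. By the Noether-Deuring theorem we may then assume that $\Bbbk$ is algebraically closed. Let $G$ be the closure of the subgroup generated by $\sigma$ in the linear algebraic group $\Aut(\Delta)$, and let $g$ be the index of its identity component $G^\circ$.

The subgroup $H=\{\gamma\in G:\gamma_*L\cong L\}$ is constructible by Chevalley's theorem, hence closed. The closed set $H\cup\sigma H\cup\dots\cup\sigma^{i-1}H$ contains all powers of $\sigma$, so it equals $G$. Thus $H$ has finite index, and $\sigma^g\in G^\circ\subseteq H$.
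\end{proof}

\subsection{The main theorem}

\begin{teo}\label{main}
Let $A=\Bbbk Q/I$ be a bound quiver algebra over any field, whose simple left modules have finite syzygy type. There are integers $d,N\geq 1$, depending only on $A$, with the following properties.
\begin{enumerate}
\item A module is in $\Omega^\infty(\md A)$ if and only if it is a $d$-th syzygy with bounded Betti numbers.
\item $\Omega$ induces a bijection on the set of $\simeq$-classes of modules in $\Omega^\infty(\md A)$.
\item A module in $\Omega^\infty(\md A)$ is the direct sum of a projective and an $\Omega$-periodic module if and only if it has finite syzygy type. Every $\Omega$-periodic module $M$ satisfies $\Omega^N(M)\cong M$.
\item If $I$ has generators with coefficients in a finite subfield of $\Bbbk$, then every module in $\Omega^\infty(\md A)$ is the direct sum of a projective and an $\Omega$-periodic module.
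\end{enumerate}
\end{teo}

\begin{proof}
Put $a=pc$, $d=s+a+1$ and $N=pg$.

\smallskip
\noindent 1. A module in $\Omega^\infty(\md A)$ is a $d$-th syzygy, and its Betti numbers are bounded by Remark \ref{chains} and Proposition \ref{betti}.

Conversely, let $M\cong\Omega^d(M')\oplus P$, with $P$ projective, have bounded Betti numbers. Then so does $M'$, and the vectors $x_n=(\langle\Omega^n(M'),V_i\rangle)_i$, $n\geq 0$, are bounded. By Lemma \ref{recursion}, the module $X_0=\Omega^s(M')$ is in $\cM$. Proposition \ref{backwards} gives $X_1,X_2,\ldots\in\cM$ with $\Omega^a(X_j)\simeq\Omega^{2a}(X_{j+1})$. The modules $X'_j=\Omega^{a+1}(X_j)$ then satisfy $X'_j\cong\Omega^a(X'_{j+1})$ for all $j\geq0$. So $X'_0=\Omega^d(M')$ is a term of a chain, and $M\in\Omega^\infty(\md A)$.

\smallskip
\noindent 2. Surjectivity follows from Remark \ref{chains}. For injectivity, let $(M_n)$ and $(M'_n)$ be chains with $M_1\simeq M'_1$. Then $M_p\simeq M'_p$, so
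$$\sigma_*^{c+1}\Psi(M_{-a})\simeq\Psi(M_p)\simeq\Psi(M'_p)\simeq\sigma_*^{c+1}\Psi(M'_{-a}).$$
Since $\sigma_*$ is invertible, $\Psi(M_{-a})\simeq\Psi(M'_{-a})$. Applying $\Theta$ gives $M_0\simeq M'_0$.

\smallskip
\noindent 3. Let $(M_n)$ be a chain and put $L=\Psi(M_{-a-1})$. For $i\geq0$ we have $\sigma_*^iL\simeq\Psi(M_{pi-a-1})$ and $\Theta(\sigma_*^iL)\simeq M_{pi-1}$. Applying $\Omega$, we see that
\begin{equation}\label{return}
\sigma_*^iL\simeq L\quad\text{implies}\quad M_{pi}\cong M_0 .
\end{equation}

Suppose that $M_0$ has finite syzygy type. The lengths of the $M_n$ are bounded, so the modules $M_n$ with $n\geq0$ fall into finitely many isomorphism classes. Hence $\sigma_*^iL\simeq L$ for some $i\geq1$. By Lemma \ref{period} and \eqref{return}, $\Omega^N(M_0)\cong M_0$. Together with Remark \ref{chains}, this proves the ``if'' part. The ``only if'' part is clear. The last assertion follows as well, since an $\Omega$-periodic module has finite syzygy type and is the term $M_0$ of a chain.

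\smallskip
\noindent 4. Here $A=\Bbbk\otimes_{\Bbbk_0}A_0$ for a bound quiver algebra $A_0$ over a finite field $\Bbbk_0$. Let $U,U'$ be non isomorphic indecomposable left $A_0$-modules. The composites $U\to U'\to U$ span a nilpotent ideal of $\End(U)$, and this remains true after extension of scalars. So $\Bbbk\otimes U$ and $\Bbbk\otimes U'$ have no common nonzero summand. It follows that the simple left $A_0$-modules have finite syzygy type.

By Remark \ref{scalars} we may carry out the construction of Proposition \ref{twist} for $A_0$ and then extend scalars. With this choice $\sigma$ comes from an automorphism of a finite ring, so it has finite order. By \eqref{return}, $M_0$ is $\Omega$-periodic for every chain $(M_n)$.
\end{proof}

The condition in part 4 is automatic if $\Bbbk$ is algebraic over a finite field, because $I$ is finitely generated.

\section{Co-Gorenstein algebras, $\phi$-dimension and examples}

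\subsection{Co-Gorenstein algebras}

Gorenstein projective modules belong to $\Omega^\infty(\md A)$, and $\Omega$ permutes their $\simeq$-classes. Theorem \ref{main} turns the Co-Gorenstein property into a condition on ordinary projective resolutions.

\begin{coro}
For an algebra $A$ as in Theorem \ref{main}, the following are equivalent.
\begin{enumerate}
\item $A$ is right Co-Gorenstein.
\item $\Omega^d(M)$ is Gorenstein projective for every $M$ with bounded Betti numbers.
\item Every module with bounded Betti numbers has a Gorenstein projective syzygy.
\end{enumerate}
\end{coro}

\begin{proof}
Part 1 of Theorem \ref{main} gives $(1\Rightarrow2)$, and $(2\Rightarrow3)$ is trivial.

$(3\Rightarrow1)$ Let $M\in\Omega^\infty(\md A)$. Its Betti numbers are bounded, so some $\Omega^n(M)$ is Gorenstein projective. Then $\Omega^n(M)\simeq\Omega^n(M')$ with $M'$ Gorenstein projective. By part 2 of Theorem \ref{main}, $M\simeq M'$.
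\end{proof}

\subsection{The $\phi$-dimension}

The next result applies in particular to all monomial algebras, which are syzygy finite by \cite{Z}.

\begin{teo}
If $A$ is a syzygy finite Artin algebra, then $\fidim(A)=\fidim(A^{\op})$.
\end{teo}

\begin{proof}
A power of $\bar\Omega$ has finite rank on $K(A)$, and also on $K(A^{\op})$ by Proposition \ref{symmetry}. So $\bar\Omega$ has minimal polynomials $f(t)$ on $K(A)$ and $f^{\op}(t)$ on $K(A^{\op})$. By \eqref{phi}, the two $\phi$-dimensions are the multiplicities of $0$ as a root of $f$ and of $f^{\op}$.

By \eqref{adjoint}, $\langle f^{\op}(\bar\Omega)x,y\rangle=\langle x,f^{\op}(\bar\Omega)y\rangle=0$ for all $x$ and $y$. Lemma \ref{test} shows that $f$ divides $(1+t)f^{\op}$. By symmetry, $f^{\op}$ divides $(1+t)f$. Hence the multiplicities agree.
\end{proof}

\subsection{Examples}

In the first example the syzygy multiplies a parameter by a fixed scalar. This mechanism is well known; see \cite{Er} and \cite[Example 3.10]{BM}. Enomoto \cite{E} recently realized it in a $36$-dimensional self-injective algebra with periodic simple modules, disproving the periodicity conjecture. His algebra already shows that part 4 of Theorem \ref{main} needs a hypothesis. For our purposes dimension $8$ is enough.

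\begin{ej}\label{field}
Let $Q$ have vertices $1,2$, arrows $a,b:1\to2$, a loop $x$ at $1$ and a loop $y$ at $2$. For $q\in\Bbbk^\times$ let
$$A=\Bbbk Q/\langle x^2,\ y^2,\ xa-ay,\ xb-q\,by\rangle .$$
A basis of $A$ is $e_1,e_2,x,y,a,b,ay,by$.

The simple left modules satisfy $\Omega(S_1)\cong S_1$ and $\Omega(S_2)=Je_2$. The projective cover of $Je_2$ is
$$Ae_2\oplus Ae_1\oplus Ae_1\to Je_2,\qquad(u,v,w)\mapsto uy+va+wb .$$
Its kernel has dimension $5$ and contains $(y,0,0)$, $(a,-x,0)$ and $(b,0,-q^{-1}x)$. So the first projection maps the kernel isomorphically onto $Je_2$. Thus $\Omega(Je_2)\cong Je_2$, and Theorem \ref{main} applies.

For $\lambda\in\Bbbk$ put $z_\lambda=x+b-\lambda a-qy$ and $X_\lambda=z_\lambda A$. The right ideal $X_\lambda$ has basis $x$, $b-\lambda a-qy$, $ay$, $by$, and
$$z_\lambda z_\mu=(q\lambda-\mu)\,ay .$$
By dimensions, left multiplication $A\to X_\lambda$ by $z_\lambda$ has kernel $X_{q\lambda}\subseteq J$. Hence $\Omega(X_\lambda)\cong X_{q\lambda}$, and every $X_\lambda$ is in $\Omega^\infty(\md A)$. Moreover,
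$$X_\lambda\,y=\Bbbk(by-\lambda ay),\qquad X_\lambda\,(b-\mu a)=\Bbbk(q\,by-\mu ay).$$
These subspaces are equal exactly when $\mu=q\lambda$. So the modules $X_\lambda$ are pairwise non isomorphic.

It follows that $A$ is not syzygy finite if $\Bbbk$ is infinite. If $\Bbbk$ is not algebraic over a finite field, we can take $q$ of infinite order. Then the syzygies of $X_1\in\Omega^\infty(\md A)$ are pairwise non isomorphic.
\end{ej}

In the second example every right module has finite syzygy type and the algebra is defined over a finite field, but there is a non periodic infinite syzygy.

\begin{ej}\label{side}
Let $\Bbbk$ be the algebraic closure of a finite field of odd characteristic, and let $f:\mathbb P^1\to\mathbb P^1$ be the morphism $\lambda\mapsto\lambda^2$. Consider the exact functor $G=f_*(-\otimes\cO(1))$ on $\coh\mathbb P^1$. We have $f_*\cO\cong\cO\oplus\cO(-1)$ and $f_*\cO(1)\cong\cO^2$, so the projection formula gives
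$$G\cO(n)\cong\cO(\lfloor n/2\rfloor)\oplus\cO(\lceil n/2\rceil).$$
Also, $G$ preserves the length of a torsion sheaf and moves its support by $f$. Every point has a finite forward orbit under $f$, by the choice of $\Bbbk$. Each object $\mathcal F$ of $D^b(\coh\mathbb P^1)$ is a direct sum of shifts of line bundles and torsion sheaves. Hence the objects $G^n\mathcal F$, $n\geq0$, have altogether finitely many indecomposable summands.

Identify $\cP=\add(\cO\oplus\cO(1))$ with the category of projective modules over the Kronecker algebra $H=\End(\cO\oplus\cO(1))$. The functor $G$ preserves $\cP$, and the natural functor $K^b(\cP)\to D^b(\coh\mathbb P^1)$ is an equivalence \cite{Be}. A morphism $\psi$ of $\cP$, seen as a two-term complex, is the direct sum of an isomorphism and a minimal complex. The minimal complex is determined by its image in the derived category. Therefore:
\begin{center}
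$(*)$\quad the morphisms $G^n\psi$, $n\geq0$, have altogether finitely many indecomposable summands.
\end{center}

On $\cP$ we have $G\cong-\otimes_HW$ for an $H$-$H$-bimodule $W$ that is projective as a right module. Let $A=H\ltimes W$ be the trivial extension. It is elementary, hence a bound quiver algebra. An $A$-module is a pair $(X,\xi)$, where $X\in\md H$ and $\xi:X\otimes_HW\to X$ satisfies $\xi\circ(\xi\otimes W)=0$. Since $A$ is projective as a right module over the hereditary algebra $H$, every first syzygy has $X\in\cP$. For $X\in\cP$, the kernel of the epimorphism $(1,\xi):X\otimes_HA=X\oplus GX\to X$ shows that
\begin{equation}\label{trivial}
\Omega(X,\xi)\simeq(GX,-G\xi).
\end{equation}

For $\psi:P\to P'$ in $\cP$, let $M(\psi)$ be the $A$-module $P\oplus GP'$ whose structure map has the single component $G\psi:GP\to GP'$. This construction is additive in $\psi$, and $M(\psi)$ is projective if $\psi$ is an isomorphism. By \eqref{trivial}, $\Omega(M(\psi))\simeq M(G\psi)$.

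\smallskip
\noindent\underline{Claim 1:} every right $A$-module has finite syzygy type.

It suffices to treat $(X,\xi)$ with $X\in\cP$. The image of $\xi$ is projective over $H$, so $GX=P\oplus P'$ with $P'=\Ker\xi$. The map $G\xi$ vanishes on $GP'$, and its image is in $P'$ because $\xi\circ G\xi=0$. So it has a single component $\psi:GP\to P'$. By \eqref{trivial}, $\Omega^2(X,\xi)\simeq(G^2X,G^2\xi)=M(\psi)$. Hence $\Omega^{n+2}(X,\xi)\simeq M(G^n\psi)$, and the claim follows from $(*)$.

\smallskip
\noindent\underline{Claim 2:} there is a chain $(M_n)$ with $M_0\not\simeq M_n$ for all $n\geq2$.

For $\lambda\in\Bbbk$, let $\psi_\lambda:\cO\to\cO(1)$ have as cokernel the simple sheaf at $\lambda$. Then $G\psi_\lambda$ is the direct sum of $\psi_{\lambda^2}$ and an isomorphism, so $\Omega(M(\psi_\lambda))\simeq M(\psi_{\lambda^2})$. The cokernels $U_\lambda$ of the maps $\psi_\lambda$ in $\md H$ are pairwise non isomorphic, indecomposable and non projective. Since $M(\psi_\lambda)\otimes_AH\simeq U_{\lambda^2}$, the relation $M(\psi_\lambda)\simeq M(\psi_\mu)$ forces $\lambda^2=\mu^2$.

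Choose $(\lambda_n)_{n\in\mathbb Z}$ in $\Bbbk$ with $\lambda_{n+1}=\lambda_n^2$ and $\lambda_1=-1$. The modules $M_n=\Omega(M(\psi_{\lambda_{n-1}}))$ form a chain, and $M_n\simeq M(\psi_{\lambda_n})$. For $n\geq2$ we have $M_n\simeq M(\psi_1)$, while $\lambda_0^2=-1\neq1$. This proves the claim.

\smallskip
So $M_0\in\Omega^\infty(\md A)$ is not the direct sum of a projective and an $\Omega$-periodic module. Thus Theorems \ref{pointwise} and \ref{main} fail if their hypotheses are placed on right modules.

On the other hand, Claim 1 says that $A^{\op}$ satisfies the hypotheses of both theorems. It is not syzygy finite, since otherwise Theorem \ref{pointwise} would apply to $A$. It is not Gorenstein either. Indeed, over a Gorenstein algebra infinite syzygies are Gorenstein projective, so $\Omega$ is injective on their $\simeq$-classes. Here $\Omega^2(M_0)\simeq\Omega^2(M_2)$, but $M_0\not\simeq M_2$.
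\end{ej}

\begin{thebibliography}{99}

\bibitem{AR} M. Auslander, I. Reiten, {\em Syzygy modules for Noetherian rings}, J. Algebra {\bf 183}, pp. 167-185 (1996).

\bibitem{ARS} M. Auslander, I. Reiten, S. O. Smal\o, {\em Representation theory of Artin algebras}, Cambridge University Press (1995).

\bibitem{BM} M. Barrios, G. Mata, {\em On algebras of $\Omega^n$-finite and $\Omega^\infty$-infinite representation type}, arXiv:1911.02325 (2019).

\bibitem{BMR} M. Barrios, G. Mata, G. Rama, {\em Igusa-Todorov $\phi$ function for truncated path algebras}, Algebr. Represent. Theory {\bf 23} (3), pp. 1051-1063 (2020).

\bibitem{Be} A. Beilinson, {\em Coherent sheaves on $\mathbb P^n$ and problems of linear algebra}, Funct. Anal. Appl. {\bf 12}, pp. 214-216 (1978).

\bibitem{B} A. Beligiannis, {\em The homological theory of contravariantly finite subcategories: Auslander-Buchweitz contexts, Gorenstein categories and (co-)stabilization}, Comm. Algebra {\bf 28} (10), pp. 4547-4596 (2000).

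\bibitem{E} H. Enomoto, {\em A counterexample to the periodicity conjecture for finite-dimensional algebras}, arXiv:2609.09732 (2026).

\bibitem{Er} K. Erdmann, {\em Algebras with non-periodic bounded modules}, arXiv:1601.07480 (2016).

\bibitem{GH} K. R. Goodearl, B. Huisgen-Zimmermann, {\em Repetitive resolutions over classical orders and finite dimensional algebras}, arXiv:1407.2321.

\bibitem{GSS} E. L. Green, N. Snashall, \O. Solberg, {\em The Hochschild cohomology ring of a selfinjective algebra of finite representation type}, Proc. Amer. Math. Soc. {\bf 131}, pp. 3387-3393 (2003).

\bibitem{IT} K. Igusa, G. Todorov, {\em On the finitistic global dimension conjecture for Artin algebras}, Representations of algebras and related topics, Fields Inst. Commun. {\bf 45}, pp. 201-204 (2005).

\bibitem{J} J. P. Jans, {\em Some generalizations of finite projective dimension}, Illinois J. Math. {\bf 5}, pp. 334-344 (1961).

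\bibitem{K} H. Krause, {\em The stable derived category of a noetherian scheme}, Compos. Math. {\bf 141}, pp. 1128-1162 (2005).

\bibitem{KM} S. Kvamme, R. Marczinzik, {\em Co-Gorenstein algebras}, Appl. Categ. Structures {\bf 27} (3), pp. 277-287 (2019).

\bibitem{LMM} M. Lanzilotta, E. Marcos, G. Mata, {\em Igusa-Todorov functions for radical square zero algebras}, J. Algebra {\bf 487}, pp. 357-385 (2017).

\bibitem{L} O. A. Laudal, {\em Noncommutative deformations of modules}, Homology Homotopy Appl. {\bf 4} (2), pp. 357-396 (2002).

\bibitem{O} OpenAI, {\em A counterexample to Tachikawa's second conjecture}, preprint, \texttt{github.com/openai/math} (2026).

\bibitem{Z} B. Zimmermann-Huisgen, {\em Predicting syzygies over monomial relations algebras}, Manuscripta Math. {\bf 70}, pp. 157-182 (1991).

\end{thebibliography}

\end{document}
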